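\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\newcommand{\relu}[1]{\big[#1\big]_+}
\newcommand{\Rbb}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Hardness of Training a ReLU Neural Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boob, Dey and Lan that it is NP-hard to train a network with two ReLU nodes in the first layer and one ReLU node in the second. The proof is a direct reduction from graph 3-colorability, with one data point for each vertex and one for each edge. It uses no gadget and no case analysis on the signs of the weights. With $k$ nodes in the first layer, the same data can be fitted exactly when the graph is $(2^k-1)$-colorable, so training is NP-hard for every fixed $k\ge 2$.

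\medskip
\noindent\textit{Keywords:} NP-hardness, neural network, ReLU activation function, graph coloring
\end{abstract}

\section{Introduction}

A feedforward neural network computes a function by alternating affine maps with a nonlinear activation function, applied to each coordinate. To train the network on data $\{(x^i,y^i)\}_{i=1}^N$ is to choose the affine maps so that the resulting function $F$ minimizes
\begin{equation}\label{eq:loss}
\sum_{i=1}^N l\big(F(x^i),y^i\big),
\end{equation}
where the loss $l$ is nonnegative and vanishes exactly when its two arguments agree. This paper concerns the question of whether \eqref{eq:loss} can be made zero by a network with three nodes.

\paragraph{Networks with threshold activation}
For three threshold nodes the question is NP-complete, by a theorem of Blum and Rivest \cite{BR}. The closely related problem of separating two point sets by two hyperplanes was shown to be NP-complete by Megiddo \cite{Meg}.

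\paragraph{Networks with ReLU activation}
Boob, Dey and Lan \cite{BDL} proved NP-hardness when all three nodes use the ReLU function $[t]_+=\max(t,0)$. They start from Megiddo's problem and add two coordinates and a gadget of 18 points. Most of their proof is a geometric case analysis of this gadget, which determines the signs of the second-layer weights and shows that both first-layer nodes are inactive on the points labeled $1$. They ask whether the construction can be extended to more than two first-layer nodes.

\paragraph{Related literature}
The shortest earlier argument that we know of is due to Manurangsi and Reichman \cite{MR}. It reduces 3SAT to fitting a sum of two ReLUs, with no ReLU at the output. It has a calibration sample, two samples per variable that force the weights to be $\pm1$, and one sample per clause. Its labels are $0$, $1$ and $4$, and biases are treated in a separate step. That manuscript mentions hardness for the network of \cite{BDL} as a corollary, whereas the paper of Goel, Klivans, Manurangsi and Reichman \cite{GKMR}, which subsumes it, states that neither hardness result implies the other. For networks with a linear output, hardness was also proved by Bakshi, Jayaram and Woodruff \cite{BJW} for two ReLUs, and in \cite{GKMR} for any fixed number $k\ge2$ of ReLUs. The latter proof reduces from hypergraph $k$-coloring and needs a second reduction to handle negative output weights.

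Our data set is borrowed from the threshold setting. Encoding elements by unit vectors and sets by their sums is the device of Blum and Rivest \cite{BR}. Unit vectors for vertices and midpoints for edges give the textbook reduction from $k$-colorability to learning an intersection of $k$ halfspaces \cite[exercises of Chapter~8]{SB}, and we use those points, scaled by two and with the labels exchanged. Coloring has also been used to show that it is hard to minimize the number of pieces in a piecewise linear approximation \cite{DNL}. What we add is the analysis for ReLU networks. The colors are the \emph{activation patterns} of the first layer, and an exact fit can use all of these patterns but one.

\paragraph{Main Contributions}
\begin{itemize}
\item A short proof: We prove the theorem of \cite{BDL} in its original form, with labels in $\{0,1\}$ and unrestricted weights and biases (Theorem~\ref{thm:main}). The proof consists of Lemmas~\ref{lem:forward} and~\ref{lem:reverse}. The only outside fact it uses is the NP-completeness of 3-colorability.
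\item Wider networks: The same argument gives NP-hardness for every fixed number $k\ge2$ of first-layer nodes (Theorem~\ref{thm:k}). This answers the question of \cite{BDL} for constant $k$.
\end{itemize}

\section{Notation and Definitions}

We write $[n]=\{1,\dots,n\}$, and $e_v$ denotes the $v$-th unit vector. Following \cite{BDL}, a \emph{$k$-ReLU NN} is a function $F:\Rbb^d\to\Rbb$ of the form
\begin{equation}\label{eq:net}
F(x)=\relu{h(x)},\qquad h(x)=w_0+\sum_{i=1}^k w_i\relu{a_i(x)},
\end{equation}
where $a_1,\dots,a_k:\Rbb^d\to\Rbb$ are affine functions and $w_0,\dots,w_k\in\Rbb$. A \emph{$(k,j)$-ReLU NN} has $j$ outputs of this form. They share the functions $a_1,\dots,a_k$, and each has its own weights $w_0,\dots,w_k$.

\begin{definition}[Training problem]\label{def:train}
The input is a finite set of points $x^i\in\mathbb{Q}^d$ with labels $y^i\in\{0,1\}$, where the dimension $d$ is part of the input. The question is whether some $k$-ReLU NN $F$ \emph{fits} the data, that is, satisfies $F(x^i)=y^i$ for every $i$. For a $(k,j)$-ReLU NN the labels lie in $\{0,1\}^j$.
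\end{definition}

\section{Main Results}

\begin{theorem}[Boob, Dey and Lan \cite{BDL}]\label{thm:main}
The training problem for a 2-ReLU NN is NP-hard.
\end{theorem}

\begin{corollary}[\cite{BDL}]\label{cor:j}
For every $j\ge1$, the training problem for a $(2,j)$-ReLU NN is NP-hard.
\end{corollary}

The idea of the new proof is as follows. If two points labeled $1$ activate the same first-layer nodes, then $h$ is affine between them, so the network also outputs $1$ at their midpoint. Labeling the midpoint $0$ therefore forces the two points to have different activation patterns, just as an edge forces its ends to have different colors. Two nodes have four patterns, but a network that outputs $1$ somewhere on each of the four is constant. This leaves three colors. Section~\ref{sec:hard} gives the proof, and the corollary is derived in Appendix~\ref{app:j}.

With $k$ nodes the same count leaves $2^k-1$ colors, which leads to the following extension, proved in Appendix~\ref{app:k}.

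\begin{theorem}\label{thm:k}
For every fixed $k\ge2$, the training problem for a $k$-ReLU NN is NP-hard.
\end{theorem}

\section{Fitting a 2-ReLU NN is NP-hard}\label{sec:hard}

We reduce from the following problem.

\begin{definition}[3-Colorability]
Given a simple graph $G=([n],E)$, decide whether its vertices can be colored with at most three colors so that adjacent vertices receive different colors.
\end{definition}

This problem is NP-complete \cite{GJS}. Since a graph without edges is trivially colorable, we assume throughout that $E\neq\emptyset$.

\subsection{Reduction}

Let $D(G)$ be the data set in $\Rbb^n$ consisting of
\[
2e_v\ \text{ with label }1\quad(v\in[n]),
\qquad\qquad
e_u+e_v\ \text{ with label }0\quad(uv\in E).
\]
The point of an edge is the midpoint of the points of its two ends.

\begin{lemma}\label{lem:forward}
If $G$ is 3-colorable, then some 2-ReLU NN fits $D(G)$.
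\end{lemma}

\begin{proof}
Take the three colors to be the vectors $(2,-1)$, $(1,1)$ and $(-1,2)$, and let $c_v$ be the color of $v$. Put
\[
\big(a_1(x),a_2(x)\big)=\sum_{v}x_v\,c_v,
\qquad
F(x)=\relu{\relu{a_1(x)}+\relu{a_2(x)}-3}.
\]
At $2e_v$ the pair $(a_1,a_2)$ is twice a color, namely $(4,-2)$, $(2,2)$ or $(-2,4)$, so $F=1$. At the point of an edge it is a sum of two different colors, namely $(3,0)$, $(1,1)$ or $(0,3)$, so $F=0$.
\end{proof}

\begin{lemma}\label{lem:reverse}
If some 2-ReLU NN fits $D(G)$, then $G$ is 3-colorable.
\end{lemma}

\begin{proof}
Let $F=[h]_+$ fit $D(G)$, with $h$ as in \eqref{eq:net}. Then $h(2e_v)=1$ for every vertex $v$, and $h(e_u+e_v)\le0$ for every edge $uv$. Color $v$ by its activation pattern
\[
S_v=\{\,i\in\{1,2\} : a_i(2e_v)>0\,\}.
\]

\emph{The coloring is proper.} Suppose $S_u=S_v$. On the segment from $2e_u$ to $2e_v$, each $a_i$ is then either positive throughout or nonpositive throughout, so $h$ is affine on this segment. Since $h=1$ at both ends, $h(e_u+e_v)=1$. Hence $uv$ is not an edge.

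\emph{At most three colors occur.} Suppose all four occur. A vertex of color $\emptyset$ gives $w_0=1$. A vertex $v$ of color $\{i\}$ then gives $1+w_i\,a_i(2e_v)=1$ with $a_i(2e_v)>0$, so $w_i=0$. Thus $w_1=w_2=0$ and $h\equiv1$, which is impossible because $G$ has an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The data set $D(G)$ can be written down in polynomial time. By Lemmas~\ref{lem:forward} and~\ref{lem:reverse}, a 2-ReLU NN fits it if and only if $G$ is 3-colorable.
\end{proof}

\section{Discussion}

The reverse direction needs only that $h$ is affine on each activation region, which holds whatever the signs of $w_1$ and $w_2$. This is why no gadget is required. The hard instances are also very restricted: every data point has at most two nonzero coordinates, each equal to $1$ or $2$. In particular, the problem is strongly NP-hard.

The reduction has two limits. It spends one dimension per vertex, so it does not recover the W[1]-hardness with respect to $d$ that Froese and Hertrich \cite{FH} note is implicit in \cite{BDL}. Also, the proof of Theorem~\ref{thm:k} uses at least $2^k$ data points, so it does not address the part of the question in \cite{BDL} where $k$ grows polynomially with $N$.

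\begin{appendices}
\section{Proofs of Further Results}

\subsection{Proof of Corollary~\ref{cor:j}}\label{app:j}

Replace each label $y$ by $(y,0,\dots,0)\in\{0,1\}^j$. A 2-ReLU NN that fits the original data extends to a fit of the new data by giving the other $j-1$ output nodes zero weights and zero bias. Conversely, the first output of a fit of the new data is a 2-ReLU NN that fits the original data. \qed

\subsection{Proof of Theorem~\ref{thm:k}}\label{app:k}

We first determine exactly when $D(G)$ can be fitted.

\begin{proposition}\label{prop:k}
Let $k\ge1$ and let $G$ have at least one edge. Some $k$-ReLU NN fits $D(G)$ if and only if $G$ is $(2^k-1)$-colorable.
\end{proposition}

\begin{proof}
Suppose $F=[h]_+$ fits $D(G)$, and color $v$ by $S_v=\{i\in[k]:a_i(2e_v)>0\}$. As in Lemma~\ref{lem:reverse}, $S_u=S_v$ makes $h$ affine between $2e_u$ and $2e_v$, so $h(e_u+e_v)=1$ and $uv\notin E$. If all $2^k$ colors occurred, then the color $\emptyset$ would give $w_0=1$ and each color $\{i\}$ would give $w_i=0$. Then $h\equiv1$, contradicting $E\ne\emptyset$. So the coloring is proper and uses at most $2^k-1$ colors.

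Conversely, take a proper coloring $v\mapsto S_v$ by nonempty subsets of $[k]$. Let $a_i$ be the linear function with
\[
a_i(e_v)=\begin{cases}1/|S_v| & \text{if } i\in S_v,\\ -1 & \text{otherwise,}\end{cases}
\]
and put $g(x)=\sum_{i=1}^k\relu{a_i(x)}$. Then $g(2e_v)=2$ for every $v$. For an edge $uv$, we have $a_i(e_u+e_v)\le0$ unless $i\in S_u\cap S_v$, and so
\[
g(e_u+e_v)=\frac{|S_u\cap S_v|}{|S_u|}+\frac{|S_u\cap S_v|}{|S_v|}\le 2-\frac1k .
\]
The inequality holds because $S_u\ne S_v$: the intersection is a proper subset of one of the two sets, so one fraction is at most $1-1/k$, and the other is at most $1$. Therefore $F(x)=\relu{k\,g(x)-(2k-1)}$ fits $D(G)$.
\end{proof}

Now fix $k\ge2$. Given $G$, form $G'$ by adding $2^k-4$ new vertices, adjacent to each other and to every vertex of $G$. Each new vertex needs a color of its own, so $G'$ is $(2^k-1)$-colorable if and only if $G$ is 3-colorable. By Proposition~\ref{prop:k}, the map $G\mapsto D(G')$ is a polynomial-time reduction from 3-colorability to the training problem for a $k$-ReLU NN. \qed

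\end{appendices}

\end{document}
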